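\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ds}{\,\mathrm{d}s}

\title[A short proof of a Neumann isoperimetric inequality]{A short proof of a Neumann isoperimetric inequality with two extremal shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Henrot, Lemenant and Lucardesi showed that, among plane convex domains of given perimeter with two axes of symmetry, the first positive Neumann eigenvalue is largest exactly for the square and the equilateral triangle. Their proof is long and computer assisted. We give a short proof that can be checked by hand. It uses a test function defined on an inscribed triangle and extended by two nearest point projections.
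\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note is about the first positive eigenvalue $\mu_1(\Omega)$ of the Neumann Laplacian on a bounded convex domain $\Omega\subset\R^2$. When the area is prescribed, $\mu_1$ is largest for the disk, by the theorem of Szeg\H{o} and Weinberger \cite{Sz,W}. When the perimeter $P(\Omega)$ is prescribed instead, the square and the equilateral triangle both do better than the disk, and they give the same value. A question of Laugesen, Polterovich and Siudeja (see \cite[Problem 9.2]{LS} and \cite{HLL}) leads to the following conjecture.

\begin{conj}\label{conj}
Every bounded convex domain $\Omega\subset\R^2$ satisfies
\begin{equation}\label{goal}
P^2(\Omega)\,\mu_1(\Omega)\le 16\pi^2 .
\end{equation}
\end{conj}

The inequality is known for triangles \cite{LS}, where it has recently been strengthened to the harmonic mean of the first two positive eigenvalues \cite{DS}, and for parallelograms \cite{HLL,LR}. As far as we know the conjecture is open in general. Our purpose is to give a new proof of the following result of Henrot, Lemenant and Lucardesi \cite[Theorem 1.2]{HLL}.

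\begin{theorem}\label{main}
Let $\Omega\subset\R^2$ be a bounded convex domain with two distinct axes of symmetry. Then \eqref{goal} holds, with equality if and only if $\Omega$ is a square or an equilateral triangle.
\end{theorem}

The difficulty lies in the domains which have the three axes of the equilateral triangle. The proof in \cite{HLL}, the only one we are aware of, bounds their Rayleigh quotient by a function of two geometric parameters. This function is controlled by expansions in one region, and by derivative bounds and a computer evaluation at about $530\,000$ points in another. The remaining shapes are treated by solving an auxiliary shape optimization problem.

We replace these steps by two observations. First, let $T\subset H\subset\Omega$ be the inscribed triangle and hexagon with vertices on the axes. If a function on $T$ is extended to $H$, and then to $\Omega$, by nearest point projection, both terms of its Rayleigh quotient are \emph{affine} in the concave function $v$ that describes $\partial\Omega$ over a side of $H$. Second, the squared perimeter is also bounded by an affine function of $v$, thanks to the one-line Lemma \ref{barrier}. What is left is a few elementary inequalities in one variable. The same lemma gives at once all the reverse isoperimetric inequalities that we need.

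Several ideas are taken from \cite{HLL}: the division into cases according to the number of axes, the hexagon $H$, the use of the Szeg\H{o}--Weinberger inequality for nearly round domains, and the mixing of the first eigenfunction of a triangle with that of its midpoint triangle (there, the triangle is circumscribed). The argument for centrally symmetric domains is also theirs, and we include it in a condensed form. Extending a test function constantly along normals goes back at least to Weinberger \cite{W}. No result of \cite{HLL} is used; references to that paper follow its arXiv version.

Section \ref{sec-notation} lists the classical facts we rely on. Section \ref{sec-central} deals with centrally symmetric domains, Section \ref{sec-small} with five or more axes, and Section \ref{sec-three} with three axes. The proof of Theorem \ref{main} is assembled at the end of that section.

\section{Notation and known bounds}\label{sec-notation}

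Throughout, $\Omega$ is a nonempty bounded open convex subset of $\R^2$, with area $|\Omega|$, perimeter $P=P(\Omega)$ and centroid $O$. We have
\begin{equation}\label{rayleigh}
\mu_1(\Omega)\int_\Omega |u|^2\le \int_\Omega|\nabla u|^2
\qquad\text{for all } u\in H^1(\Omega)\text{ with }\int_\Omega u=0 .
\end{equation}
Complex valued $u$ are allowed, as one sees by adding the inequalities for the real and imaginary parts.

We quote two classical facts. The first is that $\mu_1=\pi^2$ for the square of side $1$, and $\mu_1=16\pi^2/9$ for the equilateral triangle of side $1$ (see \cite{McC,LS}). Both shapes therefore give equality in \eqref{goal}.

The second is the Szeg\H{o}--Weinberger inequality \cite{Sz,W}:
\[
|\Omega|\,\mu_1(\Omega)\le \pi (j'_{1,1})^2<3.4\,\pi,
\]
where $j'_{1,1}=1.841\ldots$ is the first positive zero of the derivative of the Bessel function $J_1$. Since $14.75\times 3.4=50.15<16\pi$, it shows that
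\begin{equation}\label{SW}
\frac{P^2}{|\Omega|}\le 14.75\quad\Longrightarrow\quad P^2\mu_1(\Omega)<16\pi^2 .
\end{equation}

\section{The case of central symmetry}\label{sec-central}

The next statement and its test function come from \cite[Section 4]{HLL}, where the passage from two orthogonal axes to central symmetry is credited to Colesanti and Funano.

\begin{proposition}\label{central}
If $\Omega$ is symmetric about $O$, then \eqref{goal} holds, and it is strict unless $\Omega$ is a square.
\end{proposition}

\begin{proof}
Let $r$ be the distance from $O$ to $\partial\Omega$. Choose coordinates with origin $O$ and $(0,r)\in\partial\Omega$. By convexity and symmetry, $\Omega$ lies in the strip $\{|y|<r\}$. Every supporting line is at distance at least $r$ from $O$, so the divergence theorem gives $|\Omega|\ge rP/2$. The right-hand side is the area of the rectangle $R:=(-P/8,P/8)\times(-r,r)$.

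Put $k:=4\pi/P$, and let $u:=\sin kx$ for $|x|\le P/8$ and $u:=\operatorname{sgn}x$ otherwise. This function is odd, so it has zero mean on $\Omega$, and $|\nabla u|^2=k^2(1-u^2)$. Moreover
\begin{equation}\label{strip}
I:=\int_\Omega(1-u^2)=\int_{\Omega\cap R}\cos^2kx\le\int_R\cos^2kx=\frac{|R|}{2}\le\frac{|\Omega|}{2}.
\end{equation}
Hence $\mu_1(\Omega)\le k^2I/(|\Omega|-I)\le k^2$, which is \eqref{goal}. Equality forces equality throughout \eqref{strip}, and thus $\Omega=R$. Then $P=P/2+4r$, so the sides $P/4$ and $2r$ of $R$ are equal.
\end{proof}

\section{A reverse isoperimetric inequality and the case of small angles}\label{sec-small}

In this section $\Omega$ has two axes of symmetry at an angle $\pi/N$, with an integer $N\ge3$. They bound a sector $S$ with vertex $O$ and opening $\pi/N$, and $\Omega$ is made of $2N$ congruent copies of $\Omega\cap S$.

\subsection*{The boundary as a graph}
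Let $A$ and $B$ be the points of $\partial\Omega$ on the two sides of $S$, and let $\ell$ be the length of $AB$. The set of outer normals at $A$ is a convex cone, symmetric about the line $OA$. Hence the perpendicular to $OA$ at $A$ supports $\Omega$, and the same holds at $B$. The angles of the triangle $OAB$ at $A$ and $B$ can therefore be written $\frac\pi2-\alpha$ and $\frac\pi2-\beta$, with
\[
\alpha,\beta\ge0,\qquad \alpha+\beta=\frac\pi N .
\]
Set $p:=\tan\alpha$ and $q:=\tan\beta$. The height of $OAB$ from $O$ is $\ell/(p+q)$.

The set $\Omega\cap S$ consists of the triangle $OAB$ and of a \emph{cap}, possibly empty, which lies between the chord $AB$ and the two supporting lines (see Figure \ref{fig}). Let $\nu$ be the unit normal to $AB$ pointing away from $O$. Up to a null set, the cap is
\begin{equation}\label{cap}
\big\{A+s(B-A)+\ell z\,\nu\ :\ 0<s<1,\ 0<z<v(s)\big\},
\end{equation}
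where $v$ is concave on $[0,1]$ and $0\le v(s)\le\min\{ps,\,q(1-s)\}$. In particular $v$ is Lipschitz and vanishes at $0$ and $1$. The minimum is at most $(1-s)\cdot ps+s\cdot q(1-s)$, so
\begin{equation}\label{roof}
v(s)\le(p+q)\,s(1-s)\qquad\text{and}\qquad v(s)\le q(1-s).
\end{equation}
Finally, $P=2N\ell\int_0^1\sqrt{1+v'^2}\ds$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{perimeter}
P^2\le 4N^2\ell^2(1+J),\qquad\text{where } J:=\int_0^1v'^2\ds .
\end{equation}

The following lemma bounds $J$ by a linear functional of $v$.

\begin{lemma}\label{barrier}
If $g\in C^2([0,1])$ vanishes at $0$ and $1$, and $v\le g$, then $J\le-\int_0^1 v\,g''\ds$.
\end{lemma}

\begin{proof}
Since $-v''$ is a finite nonnegative measure on $(0,1)$, integration by parts gives
\[
-\int_0^1vg''\ds-J=\int_0^1v'\,(g-v)'\ds=\int_{(0,1)}(g-v)\,\mathrm{d}(-v')\ge0.\qedhere
\]
\end{proof}

\begin{lemma}\label{reverse}
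We have $P^2/|\Omega|\le 4N(p+q)$.
\end{lemma}

\begin{proof}
By \eqref{roof}, Lemma \ref{barrier} applies to $g=(p+q)s(1-s)$ and yields $J\le2(p+q)\int_0^1v\ds$. Adding the areas of the triangle and of the cap, we get
\[
|\Omega|=2N\ell^2\left(\frac1{2(p+q)}+\int_0^1v\ds\right)\ge\frac{N\ell^2}{p+q}\,(1+J).
\]
It remains to compare with \eqref{perimeter}.
\end{proof}

The two consequences of Lemma \ref{reverse} used below correspond to bounds obtained by other methods in \cite[Sections 5 and 6.2]{HLL}. Here is the first one.

\begin{proposition}\label{small}
If $N\ge5$, then \eqref{goal} holds with strict inequality.
\end{proposition}

\begin{proof}
We have $p+q=(1-pq)\tan(\pi/N)\le\tan(\pi/N)$, and $N\tan(\pi/N)$ decreases with $N$. Thus $P^2/|\Omega|\le20\tan(\pi/5)<14.54$, and \eqref{SW} applies.
\end{proof}

\section{The case of three axes of symmetry}\label{sec-three}

\begin{proposition}\label{three}
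If $\Omega$ has two axes of symmetry at an angle $\pi/3$, then \eqref{goal} holds, and it is strict unless $\Omega$ is an equilateral triangle.
\end{proposition}

We keep the notation of Section \ref{sec-small}, with $N=3$, and we label $A$ and $B$ so that $\beta\le\alpha$. Then $0\le q\le1/\sqrt3$ and
\begin{equation}\label{pq}
p+q=\tan\Big(\frac\pi3-\beta\Big)+\tan\beta=\frac{\sqrt3\,(1+q^2)}{1+\sqrt3\,q}.
\end{equation}
If $q=0$, then $v=0$ and $AB$ is perpendicular to $OB$, so $\Omega$ is an equilateral triangle. We prove that \eqref{goal} is strict when $q>0$, distinguishing two ranges.

\subsection{The case $q\ge0.32$}
The middle expression in \eqref{pq} is decreasing for $\beta\in[0,\pi/6]$. Hence Lemma \ref{reverse} gives
\[
\frac{P^2}{|\Omega|}\le\frac{12\sqrt3\,(1+0.32^2)}{1+0.32\sqrt3}=14.742\ldots,
\]
and we conclude by \eqref{SW}.

\subsection{The case $0<q\le0.32$}
After a similarity, we may assume that
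\[
A=(0,0),\qquad O=\Big(\frac12,\frac{\sqrt3}6\Big),\qquad B=\Big(\frac12,-\frac q2\Big),
\qquad\text{so that } 4\ell^2=1+q^2 .
\]
Let $M:=(\frac12,0)$. Let $T$ be the closed equilateral triangle with vertices $(0,0)$, $(1,0)$ and $(\frac12,\frac{\sqrt3}2)$, and let $H$ be the union of the six reflected copies of the closed triangle $OAB$. The angles of the hexagon $H$ are $\pi-2\alpha$ and $\pi-2\beta$, so it is convex, and $T\subset H\subset\overline\Omega$. The set $\Omega\cap S$ splits into three pieces: the triangle $OAM$, which is one sixth of $T$, the triangle $AMB$, and the cap.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=10]
\coordinate (A) at (0,0);
\coordinate (M) at (0.5,0);
\coordinate (O) at (0.5,0.2887);
\coordinate (B) at (0.5,-0.16);
\coordinate (C) at (0.0924,-0.16);
\fill[gray!25] (A) .. controls (0.07,-0.1212) and (0.2,-0.16) .. (B) -- cycle;
\draw (A)--(O)--(B)--cycle;
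\draw (A)--(M);
\draw[dashed] (A)--(C)--(B);
\draw[very thick] (A) .. controls (0.07,-0.1212) and (0.2,-0.16) .. (B);
\node[left] at (A) {$A$};
\node[right] at (O) {$O$};
\node[right] at (M) {$M$};
\node[right] at (B) {$B$};
\node at (0.37,0.09) {$T\cap S$};
\node at (0.17,-0.09) {cap};
\end{tikzpicture}
\caption{The set $\Omega\cap S$ for $N=3$. The dashed supporting lines make angles $\alpha$ at $A$ and $\beta$ at $B$ with the chord $AB$.}\label{fig}
\end{figure}

The proof has three steps. We construct a test function and compute its Rayleigh quotient, we estimate the part coming from $H$, and we show that the cap can only help.

\subsection*{1st step: the test function}
Let $k:=4\pi/3$, $\omega:=e^{2\pi i/3}$ and
\[
t:=\frac q3<\frac19 .
\]
With $\xi_{1},\xi_2:=k(\frac12,\pm\frac{\sqrt3}2)$ and $\xi_3:=k(-1,0)$, define for $X=(x,y)$
\[
F(X):=\sum_{j=1}^3e^{i\xi_j\cdot X}=2e^{2\pi ix/3}\cos\frac{2\pi y}{\sqrt3}+e^{-4\pi ix/3},
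\qquad G(X):=F(X)-tF(-2X).
\]
The real and imaginary parts of $F$ are the classical first eigenfunctions of $T$, although we shall not need this fact.

Let $\rho$ be the rotation of angle $2\pi/3$ about $O$. Its linear part permutes the $\xi_j$, and $\rho(0,0)=(1,0)$. Since $e^{i\xi_j\cdot(1,0)}=\omega=\omega^{-2}$ for every $j$, we have
\begin{equation}\label{sym}
G\circ\rho=\omega G,\qquad G(x,-y)=G(x,y),\qquad G(1-x,y)=\omega\,\overline{G(x,y)} .
\end{equation}
It follows that $|G|^2$ and $|\nabla G|^2$ are invariant under the symmetries of $T$ and under the reflections in its sides. These reflections generate a tiling of the plane by copies of $T$. So the averages of the two functions over $OAM$ equal their averages over $T$, and hence their mean values over the plane. The six frequencies $\xi_j$, $-2\xi_j$ being distinct, the cross terms have mean zero, and the averages are $3(1+t^2)$ and $3k^2(1+4t^2)$ respectively.

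On the side $y=0$, for $s\in[0,1]$,
\begin{align*}
G(s/2,0)&=e^{i\pi s/3}\big(2+(1-2t)e^{-i\pi s}-te^{i\pi s}\big),\\
\partial_xG(s/2,0)&=ik\,e^{i\pi s/3}\big(1-(1-2t)e^{-i\pi s}-2te^{i\pi s}\big).
\end{align*}
Setting $m(s):=|G(s/2,0)|^2$, $n(s):=k^{-2}|\partial_xG(s/2,0)|^2$ and $w:=m-n$, we find
\begin{align}
m(s)&=5-4t+5t^2+(4-12t)\cos\pi s-2t(1-2t)\cos2\pi s,\notag\\
n(s)&=2-4t+8t^2-2\cos\pi s+4t(1-2t)\cos2\pi s,\label{n}\\
w(s)&=3(1-t^2)+6(1-2t)(\cos\pi s-t\cos2\pi s).\label{w}
\end{align}

Let $\Pi_T$ and $\Pi_H$ be the nearest point projections onto $T$ and $H$. Our test function is
\[
u:=G\circ\Pi_T\circ\Pi_H .
\]
It is Lipschitz. The projections commute with the symmetries of $T$, so $u$ inherits the first and third identities in \eqref{sym}. Therefore $\int_\Omega u=0$, and the Rayleigh quotient of $u$ can be computed on $\Omega\cap S$. The three pieces are as follows.
\begin{itemize}
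\item On $OAM$, whose area is $\sqrt3/24$, we have $u=G$.
\item On $AMB=\{0\le x\le\frac12,\ -qx\le y\le0\}$, we have $u(x,y)=G(x,0)$. With $s=2x$, this gives $|u|^2=m(s)$ and $|\nabla u|^2=k^2n(s)$.
\item On the cap, in the coordinates of \eqref{cap}, we have $u=G(s/2,0)$. Thus $|u|^2=m(s)$ and $|\nabla u|^2=k^2n(s)/(4\ell^2)$, and the area element is $\ell^2\ds\,\mathrm{d}z$.
\end{itemize}
Adding the three contributions, we obtain
\begin{align*}
D&:=4\int_{\Omega\cap S}|u|^2=D_H+(1+q^2)\int_0^1vm\ds,\\
E&:=\frac4{k^2}\int_{\Omega\cap S}|\nabla u|^2=E_H+\int_0^1vn\ds,
\end{align*}
where
\[
D_H:=\frac{\sqrt3}2(1+t^2)+q\int_0^1s\,m\ds,\qquad
E_H:=\frac{\sqrt3}2(1+4t^2)+q\int_0^1s\,n\ds .
\]
By \eqref{rayleigh} and \eqref{perimeter}, and since $9k^2=16\pi^2$,
\[
P^2\mu_1(\Omega)\le16\pi^2\,\frac{(1+q^2)(1+J)E}{D}.
\]
Now
\begin{equation}\label{split}
D-(1+q^2)(1+J)E=\Big[D_H-(1+q^2)E_H\Big]+(1+q^2)\Big[\int_0^1vw\ds-JE\Big].
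\end{equation}
It is therefore enough to show that the first bracket is positive and that the second is nonnegative.

\subsection*{2nd step: the hexagon}
We use $\int_0^1s\cos\pi s\ds=-2/\pi^2$ and $\int_0^1s\cos2\pi s\ds=0$. From \eqref{n},
\[
E_H=\frac{\sqrt3}2(1+4t^2)+q\Big(1-2t+4t^2+\frac4{\pi^2}\Big).
\]
Since $n\ge0$ and $v\le q(1-s)$, we also have
\[
E\le\frac{\sqrt3}2(1+4t^2)+q\int_0^1n\ds=\frac{\sqrt3}2(1+4t^2)+q(2-4t+8t^2).
\]
In both formulas the terms containing $t$ have a negative sum, because $q(2t-4t^2)=(6-12t)t^2>2\sqrt3\,t^2$. Hence
\begin{equation}\label{E}
E_H\le\frac{\sqrt3}2+\frac32q,\qquad E\le\frac{\sqrt3}2+2q .
\end{equation}
Next, by \eqref{w} and $t=q/3$,
\[
\kappa:=\int_0^1s\,w\ds=\frac32(1-t^2)-\frac{12}{\pi^2}(1-2t)=\frac32-\frac{12}{\pi^2}+\frac{8}{\pi^2}\,q-\frac{q^2}6 .
\]
Consequently
\begin{equation}\label{kappa}
\kappa-\frac2{\sqrt3}\,q-\frac32q^2>0.284-0.345\,q-\frac53q^2>0,
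\end{equation}
since the last polynomial is decreasing for $q\ge0$ and equals $0.0029\ldots$ at $q=0.32$. As $D_H-E_H=q\kappa-\frac{\sqrt3}6q^2$, we deduce from \eqref{E} and \eqref{kappa} that
\[
D_H-(1+q^2)E_H\ge q\Big(\kappa-\frac2{\sqrt3}\,q-\frac32q^2\Big)>0 .
\]

\subsection*{3rd step: the cap}
The solution of $-g''=w$, $g(0)=g(1)=0$ is
\[
g(s)=\frac32(1-t^2)\,s(1-s)+\frac{6(1-2t)}{\pi^2}\Big(\cos\pi s-1+2s+\frac t2\sin^2\pi s\Big).
\]
We claim that $Ev\le g$. Once this is known, Lemma \ref{barrier} applied to $g/E$ gives $JE\le\int_0^1vw\ds$, which is the required inequality.

We first bound $Ev$ from above. By \eqref{pq} and \eqref{E}, and because $q^2\le1/7$ and $\sqrt3\,q\le1$,
\[
E\,(p+q)\le(1+q^2)\Big(2-\frac1{2(1+\sqrt3\,q)}\Big)\le\frac87\cdot\frac74=2 .
\]
Also $Eq\le\frac{\sqrt3}2q+2q^2$. This quantity is less than $\frac12$ for $q\le0.32$. It is at most $\frac2{\sqrt3}q+\frac32q^2$ because $\sqrt3\,q\le1$, so it is also less than $\kappa$, by \eqref{kappa}. With \eqref{roof}, we arrive at
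\begin{equation}\label{upper}
\frac{E\,v(s)}{1-s}\le\min\Big\{2s,\ \frac12,\ \kappa\Big\},\qquad 0\le s<1.
\end{equation}

We now bound $g$ from below. Since
\[
g'''(s)=-w'(s)=6\pi(1-2t)(1-4t\cos\pi s)\sin\pi s\ge0\quad\text{on }[0,1],
\]
the function $g'$ is convex. Hence
\[
\gamma(s):=\frac{g(s)}{1-s}=-\int_0^1g'\big(1-\tau(1-s)\big)\,\mathrm{d}\tau
\]
is concave on $[0,1]$. We have $\gamma(0)=0$ and $\gamma(1)=-g'(1)=\kappa$. Dropping the term $\frac t2\sin^2\pi s$ and using $t<1/9$, we also get
\[
\gamma\Big(\frac14\Big)\ge\frac38(1-t^2)+\frac{4(\sqrt2-1)}{\pi^2}(1-2t)
\ge\frac{10}{27}+\frac{28(\sqrt2-1)}{9\pi^2}>0.37+0.13=\frac12 .
\]
By concavity, $\gamma(s)\ge2s$ on $[0,\frac14]$, and $\gamma(s)\ge\min\{\frac12,\kappa\}$ on $[\frac14,1]$. Together with \eqref{upper}, this proves the claim.

Thus \eqref{split} is positive, and the proof of Proposition \ref{three} is complete.\qed

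\begin{proof}[Proof of Theorem \ref{main}]
The isometries preserving $\Omega$ fix its centroid. They form a closed subgroup of the orthogonal group which contains two different reflections. Such a subgroup is either the whole orthogonal group, or a dihedral group with $N\ge2$ axes, consecutive axes making an angle $\pi/N$. In the first case, or if $N$ is even, it contains the rotation of angle $\pi$, and Proposition \ref{central} applies. Otherwise $N\ge5$ or $N=3$, and Proposition \ref{small} or Proposition \ref{three} applies. So \eqref{goal} holds, and it is strict unless $\Omega$ is a square or an equilateral triangle. These two shapes give equality, as recalled in Section \ref{sec-notation}.
\end{proof}

\end{document}
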